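\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\ZK}{\mathcal{Z}_{\mathcal{K}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{cons}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\title[Massey products detected by one cycle]{Higher Massey products in moment-angle complexes detected by one cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Grbi\'c and Linton says that star deletions in a join of $n$ simplicial complexes, none of them a simplex, produce a moment-angle complex with a non-trivial $n$-Massey product. We give a short proof by exhibiting one cycle on which all elements of the product take the same non-zero value. It works over the integers and over any field, and over a field the $n$ classes may be prescribed. As in the original work, defining systems are multigraded. We show that this convention matters, and we remove it when the inner factors of the join are not flag.
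\end{abstract}
\maketitle

\section{Introduction}

The moment-angle complex $\ZK$ of a simplicial complex $\K$ on $m$ vertices consists of the points of the polydisc $(D^2)^m$ whose coordinates of modulus less than one are indexed by a simplex of $\K$. Its cohomology is assembled from that of the full subcomplexes of $\K$. This makes it possible to study Massey products in $H^*(\ZK)$ combinatorially, and with them the formality of $\ZK$ and the Golod property of the face ring.

Baskakov~\cite{Baskakov} found non-trivial triple products by subdividing joins of three spheres, and Denham and Suciu~\cite{DS} studied triple products of classes of degree three. Limonchenko~\cite{Lim16,Lim19} gave examples of every length, coming from truncated cubes and their multiwedges. Grbi\'c and Linton~\cite[Theorem~3.17]{GL} then showed that one may start from any $n$ complexes that are not simplices: suitable star deletions in their join yield a non-trivial $n$-Massey product. These constructions have recently been applied to Milnor fibres~\cite{IN,Suciu}.

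The difficulty is to control all defining systems at once. In~\cite{GL} a cycle and an associated cocycle are modified repeatedly, with the aim of making their supports meet in a single simplex. Limonchenko's method~\cite[Lemma~3.3]{Lim19} is the closest alternative, and it applies when the classes come from minimal non-faces. It requires certain cohomology groups of full subcomplexes to vanish, and it transforms one defining system into another by nested inductions.

We modify nothing and compute no cohomology groups. In Proposition~\ref{prop:value} we evaluate the equations of a defining system on two families of chains. The result is a one-step recursion, which shows that the value of the associated cocycle on a fixed cycle is a product of $n$ numbers, one for each class. The theorem of Grbi\'c and Linton follows (Theorem~\ref{thm:main}), together with its versions for prescribed classes and for torsion classes (Corollary~\ref{cor:prescribed}). The pattern of star deletions and the explicit defining system are theirs, written here in terms of two representatives of each class, and our cycle is a variant of the one in~\cite[Construction~3.13]{GL}. What is new is the recursion. No result of~\cite{GL} or~\cite{Lim19} is used.

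One convention needs to be made explicit. In~\cite[Section~2.2]{GL}, and throughout that paper, the entry $a_{i,k}$ of a defining system is a cochain on the union of the vertex sets that carry the classes $\alpha_i,\dots,\alpha_k$. We call such systems \emph{multigraded}, and Theorem~\ref{thm:main} is stated in this original sense. One could instead admit all cochains of the right total degree. For $n\leqslant3$ this does not affect non-triviality. For $n=4$ the product constructed in~\cite{GL} can then contain zero (Example~\ref{ex:zero}), so the convention is essential to that paper. In Theorem~\ref{thm:unrestricted} we prove the unrestricted statement too, provided that each inner factor has three pairwise adjacent vertices. We do not know whether the unrestricted statement holds for $n\geqslant4$ without this hypothesis. Section~\ref{sec:unrestricted}, which treats these matters, is not needed for Theorem~\ref{thm:main}.

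\section{Preliminaries}

\subsection{Moment-angle complexes}
The coefficient ring $\kk$ is a field or $\Z$. Simplicial complexes are finite and contain the empty set and all their vertices. For a complex $\K$ on $[m]$ and $J\subset[m]$, let $\K_J$ be the full subcomplex on $J$. We use the commutative differential graded algebra
\[
R(\K)=\Lambda[u_1,\dots,u_m]\otimes\kk[v_1,\dots,v_m]\big/\bigl(v_j^2,\ u_jv_j,\ v_\sigma : j\in[m],\ \sigma\notin\K\bigr),
\]
where $\deg u_j=1$, $\deg v_j=2$, $du_j=v_j$, and a set as a subscript denotes the product over that set. It is the direct sum of the subcomplexes $R_J(\K)$, $J\subset[m]$, where $R_J(\K)$ has basis $u_{J\setminus\sigma}v_\sigma$, $\sigma\in\K_J$. The product $R_I(\K)R_J(\K)$ lies in $R_{I\cup J}(\K)$, and it is zero if $I$ meets $J$.

\begin{theorem}[{\cite[Sections~3.2 and~4.5]{BP}, \cite{Franz}}]
The algebra $R(\K)$ is the cellular cochain algebra of $\ZK$, and it is quasi-isomorphic to the singular cochain algebra. Sending $u_{J\setminus\sigma}v_\sigma$ to the cochain dual to $\sigma$, with a suitable sign, identifies $R_J(\K)$ with the augmented simplicial cochain complex of $\K_J$, with degrees raised by $|J|+1$. In particular $H^*(\ZK)\cong\bigoplus_J\widetilde H^*(\K_J)$.
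\end{theorem}

Accordingly, a \emph{$p$-cochain on $\K_J$} is an element of $R_J(\K)$ of degree $|J|+p+1$. A \emph{$p$-chain} $y$ on $\K_J$ is a linear function on these cochains, extended by zero to the other homogeneous parts of $R(\K)$. Its values lie in a fixed quotient ring $F$ of $\kk$. Only Section~\ref{sec:prescribed} uses $F\neq\kk$. We write $a(y)$ for the value of $y$ on $a$, put $\deg y=|J|+p+1$, and define the boundary by $a(\partial y)=(da)(y)$. The \emph{support} of a chain or cochain is the set of simplices at which it has a non-zero coefficient. The chains on a subcomplex are the chains supported in it.

For a join we have $R(\K*\mathcal L)=R(\K)\otimes R(\mathcal L)$. Chains $y$ on $\K_I$ and $y'$ on $\mathcal L_J$ have a join $y*y'$, which satisfies
\begin{equation}\label{eq:join}
(ab)(y*y')=a(y)\,b(y'),\qquad
\partial(y*y')=\partial y*y'+(-1)^{\deg y}\,y*\partial y'
\end{equation}
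for $a\in R_I(\K)$ and $b\in R_J(\mathcal L)$. The first formula is the definition and the second follows from the Leibniz rule. Both remain valid in any subcomplex of the join that supports the chains involved.

\subsection{Massey products}
For a cochain $a$, put $\overline a=(-1)^{1+\deg a}a$.

\begin{defn}\label{def:massey}
Let $J_1,\dots,J_n$ be disjoint and let $\alpha_i\in\widetilde H^{p_i}(\K_{J_i})\subset H^*(\ZK)$. A \emph{(multigraded) defining system} consists of $(p_i+\dots+p_k)$-cochains $a_{i,k}$ on $\K_{J_i\cup\dots\cup J_k}$, for $1\leqslant i\leqslant k\leqslant n$ and $(i,k)\neq(1,n)$, such that $a_{i,i}$ represents $\alpha_i$ and
\begin{equation}\label{eq:system}
da_{i,k}=\sum_{r=i}^{k-1}\overline{a_{i,r}}\,a_{r+1,k}.
\end{equation}
Its \emph{associated cocycle} is $\omega=\sum_{r=1}^{n-1}\overline{a_{1,r}}\,a_{r+1,n}$. The classes of all associated cocycles form the \emph{$n$-Massey product} $\langle\alpha_1,\dots,\alpha_n\rangle$. It is \emph{defined} if it is non-empty, and \emph{non-trivial} if moreover it does not contain zero.
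\end{defn}

\section{Massey products in star deleted joins}

The \emph{star deletion} of a complex at a simplex removes all simplices that contain it. In $R(\K)$, star deletion at $\sigma$ imposes the relation $v_\sigma=0$.

\subsection{The construction and its non-triviality}

\begin{cons}\label{cons:K}
Let $n\geqslant2$, let $\K^1,\dots,\K^n$ be complexes on disjoint vertex sets, and let $\alpha_i\in\widetilde H^{p_i}(\K^i_{J_i})$ with $p_i\geqslant0$. Choose two representatives $a_i,a_i'$ of $\alpha_i$, and sets $S_i,P_i$ of $p_i$-simplices of $\K^i$ that contain the supports of $a_i,a_i'$ respectively. Let $\K$ be obtained from $\K^1*\dots*\K^n$ by star deletion at all the simplices
\[
\sigma\cup\tau,\qquad \sigma\in S_i,\quad\tau\in P_k,\quad i<k,\quad(i,k)\neq(1,n).
\]
Each $\K^i$ is a full subcomplex of $\K$, so the $\alpha_i$ are classes in $H^*(\ZK)$.
\end{cons}

\begin{exmp}\label{ex:nonface}
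Let $J_i$ be a minimal non-face of $\K^i$. For distinct $s,s'\in J_i$,
\[
d\bigl(u_{s'}u_s\,v_{J_i\setminus\{s,s'\}}\bigr)=u_s\,v_{J_i\setminus s}-u_{s'}\,v_{J_i\setminus s'}.
\]
Hence the cocycles $u_sv_{J_i\setminus s}$ all represent one class $\alpha_i$, and the chain $x_i$ with value $1$ on each of them is a cycle with $\alpha_i(x_i)=1$. Fix distinct $s_i,s_i'\in J_i$. We may take $S_i=\{J_i\setminus s_i'\}$ and $P_i=\{J_i\setminus s_i\}$, and then $S_i\cap P_i=\varnothing$.
\end{exmp}

\begin{prop}\label{prop:defined}
In Construction~\ref{cons:K}, the product $\langle\alpha_1,\dots,\alpha_n\rangle$ is defined.
\end{prop}

\begin{proof}
Choose $(p_i-1)$-cochains $b_i$ on $\K^i_{J_i}$ with $db_i=a_i'-a_i$, and put $a_{i,k}=a_ib_{i+1}\cdots b_k$. The Leibniz rule gives
\[
da_{i,k}=\sum_{r=i}^{k-1}\overline{a_{i,r}}\,(a_{r+1}-a_{r+1}')\,b_{r+2}\cdots b_k.
\]
The star deletions ensure that $a_ia_{r+1}'=0$ unless $(i,r+1)=(1,n)$. So \eqref{eq:system} holds.
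\end{proof}

\begin{cons}\label{cons:x}
For each $i$ let $x_i$ be a $p_i$-cycle on $\K^i_{J_i}$, and suppose that
\begin{equation}\label{eq:avoid}
\text{the support of $x_i$ is disjoint from $S_i\cap P_i$ for $1<i<n$.}
\end{equation}
For $1<i<n$ we can then write $x_i=y_i+y_i'$, where the support of $y_i$ misses $P_i$ and that of $y_i'$ misses $S_i$. Put $z_i=\partial y_i'=-\partial y_i$ and $z_{i,k}=z_i*\dots*z_k$, the latter being omitted from a join if $k<i$. Define
\[
x=x_1*z_{2,n-1}*x_n.
\]
As a join of cycles, $x$ is a cycle.
\end{cons}

\begin{lemma}\label{lem:support}
The cycle $x$ and the chains
\[
A_i=y_i'*z_{i+1,n-1}*x_n\quad(1<i<n),\qquad
B_{i,k}=x_i*y_{i+1}*z_{i+2,k}\quad(1\leqslant i<k<n)
\]
are supported in $\K$.
\end{lemma}

\begin{proof}
The simplices of $z_j$ have dimension $p_j-1$, so they contain no member of $S_j$ or $P_j$. A deleted simplex could therefore only come from the two other factors. In $x$ these have indices $(1,n)$. In $A_i$ the first one misses $S_i$, and in $B_{i,k}$ the second one misses $P_{i+1}$.
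\end{proof}

\begin{prop}\label{prop:value}
The associated cocycle $\omega$ of every defining system for $\langle\alpha_1,\dots,\alpha_n\rangle$ satisfies
\[
\omega(x)=\pm\,\alpha_1(x_1)\cdots\alpha_n(x_n).
\]
\end{prop}

\begin{proof}
Let $(a_{i,k})$ be a defining system. For a $p_i$-chain $y$ on $\K^i_{J_i}$ put
\[
\lambda_{i,k}(y)=\overline{a_{i,k}}\,(y*z_{i+1,k})\quad(i\leqslant k<n),\qquad
\mu_i=a_{i,n}(z_{i,n-1}*x_n)\quad(1<i\leqslant n).
\]
Then $c_i:=\lambda_{i,i}(x_i)=\pm\alpha_i(x_i)$ and $\mu_n=\alpha_n(x_n)$. We evaluate \eqref{eq:system} on the chains of Lemma~\ref{lem:support}, using \eqref{eq:join}.

Since $\partial A_i=z_{i,n-1}*x_n$, the equation for $da_{i,n}$ evaluated on $A_i$ reads
\begin{equation}\label{eq:A}
\mu_i=\sum_{k=i}^{n-1}\lambda_{i,k}(y_i')\,\mu_{k+1}\qquad(1<i<n).
\end{equation}
Now evaluate the equation for $da_{i,k}$ on $B_{i,k}$. The terms with $r>i$ vanish, because the degree of $x_i*y_{i+1}*z_{i+2,r}$ exceeds that of $a_{i,r}$ by one. What remains is
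\[
(-1)^{1+\deg x_i}\,a_{i,k}(x_i*z_{i+1,k})=c_i\,a_{i+1,k}(y_{i+1}*z_{i+2,k}).
\]
As $\deg a_{i,k}=\deg x_i+\deg a_{i+1,k}-1$, this says that
\begin{equation}\label{eq:B}
\lambda_{i,k}(x_i)=c_i\,\lambda_{i+1,k}(y_{i+1})\qquad(i<k<n).
\end{equation}

Let $E_i=\sum_{k=i}^{n-1}\lambda_{i,k}(x_i)\,\mu_{k+1}$, so that $E_1=\omega(x)$ and $E_{n-1}=c_{n-1}\mu_n$. For $i<n-1$, apply \eqref{eq:B}, and then \eqref{eq:A} together with $x_{i+1}=y_{i+1}+y_{i+1}'$, to get
\[
E_i=c_i\Bigl(\mu_{i+1}+\sum_{k=i+1}^{n-1}\lambda_{i+1,k}(y_{i+1})\,\mu_{k+1}\Bigr)=c_iE_{i+1}.
\]
Therefore $\omega(x)=c_1\cdots c_{n-1}\mu_n$.
\end{proof}

This gives the theorem of Grbi\'c and Linton.

\begin{theorem}\label{thm:main}
Let $n\geqslant2$ and let $\K^1,\dots,\K^n$ be simplicial complexes, none of which is a simplex. Then star deletions in $\K^1*\dots*\K^n$ produce a complex $\K$ such that $H^*(\ZK)$ has a non-trivial $n$-Massey product.
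\end{theorem}

\begin{proof}
Each $\K^i$ has a minimal non-face. Apply Constructions~\ref{cons:K} and~\ref{cons:x} to the data of Example~\ref{ex:nonface}. The product is defined by Proposition~\ref{prop:defined}. By Proposition~\ref{prop:value} each of its elements has value $\pm1$ on the cycle $x$, so none is zero.
\end{proof}

\subsection{Prescribed classes and examples}\label{sec:prescribed}

Condition \eqref{eq:avoid} can be arranged for every non-zero class.

\begin{lemma}\label{lem:choice}
Let $0\neq\alpha\in\widetilde H^p(\mathcal L)$ with $p\geqslant0$. There are representatives $a,a'$ of $\alpha$ and a cycle $x$ with $\alpha(x)\neq0$ such that no simplex lies in all three supports. Here $F=\kk$ if $\kk$ is a field, and $F=\Z/N$ for a suitable $N$ if $\kk=\Z$.
\end{lemma}

\begin{proof}
Let $X$ be a minimal set of $p$-simplices on which no representative of $\alpha$ vanishes identically. A representative can be made zero on any one simplex by adding a multiple of the coboundary of a face of codimension one. So $X$ has two distinct elements $\sigma,\sigma'$. By minimality there are representatives $a$ and $a'$ vanishing on $X\setminus\{\sigma\}$ and $X\setminus\{\sigma'\}$ respectively.

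The image of $\alpha$ in the quotient of $\kk^X$ by the restrictions of coboundaries is non-zero. This quotient is finitely generated, so some linear map from it to a ring $F$ as in the statement is non-zero on $\alpha$. Such a map is a cycle supported in $X$.
\end{proof}

\begin{cor}\label{cor:prescribed}
If $\kk$ is a field, the product in Theorem~\ref{thm:main} can be taken on any given non-zero classes $\alpha_i\in\widetilde H^{p_i}(\K^i_{J_i})$ with $p_i\geqslant0$. If $\kk=\Z$, any one of the classes can be prescribed in this way, and it may be a torsion class.
\end{cor}

\begin{proof}
For each prescribed class use Lemma~\ref{lem:choice}, with $S_i$ and $P_i$ the supports of the two representatives. For the others use Example~\ref{ex:nonface}. The value in Proposition~\ref{prop:value} is then non-zero.
\end{proof}

Over $\Z$ some restriction on the classes is unavoidable, since already the cup product of classes of orders $2$ and $3$ is zero.

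\begin{exmp}
Let each $\K^i$ be a triangulated sphere with fundamental cycle $x_i$ and top generator $\alpha_i$. Let $S_i$ consist of one facet and $P_i$ of another. For $n=3$ this includes the full subcomplexes that carry Baskakov's products~\cite{Baskakov}, and for $0$-spheres it gives those that carry Limonchenko's~\cite{Lim16}. With $\kk=\Z$ and $F=\Z/2$, any number of the spheres may be replaced by triangulations of $\mathbb RP^2$, with $\alpha_i$ of order two. This includes the torsion product of~\cite[Example~3.21]{GL}.
\end{exmp}

\begin{remark}
In~\cite[Construction~3.5]{GL}, the set $S_i$ is the support of $a_i$, and $P_i$ is chosen so that each $\sigma\in S_i\setminus P_i$ has a face of codimension one whose other $p_i$-dimensional cofaces all lie in $P_i$. Subtracting multiples of the coboundaries of these faces from $a_i$ gives a representative supported in $P_i$. So that construction is a case of Construction~\ref{cons:K}.

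Over a field, Proposition~\ref{prop:value} detects all its non-trivial products of non-zero classes. Indeed, the computation in Proposition~\ref{prop:defined} with $(i,k)=(1,n)$ shows that the defining system given there has
\begin{equation}\label{eq:omega}
[\omega]=\pm[a_1b_2\cdots b_{n-1}a_n'].
\end{equation}
Suppose that, for some $1<j<n$, the class $\alpha_j$ vanishes on all cycles that miss $S_j\cap P_j$. By linear algebra it has a representative supported in $S_j\cap P_j$. Using this as both $a_j$ and $a_j'$, with $b_j=0$, gives $[\omega]=0$.

This can happen in~\cite{GL} for a poor choice of $a_j$. An instance is the cocycle over $\mathbb Q$ with values $2$ and $1$ on a $0$-sphere, for which $\varnothing\neq P_j\subset S_j$. Thus~\cite[Proposition~3.16]{GL} needs a hypothesis such as \eqref{eq:avoid}.
\end{remark}

\section{Massey products with unrestricted defining systems}\label{sec:unrestricted}

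The \emph{unrestricted} Massey product is obtained from Definition~\ref{def:massey} by letting $a_{i,k}$ be any element of $R(\K)$ of the same total degree. We use two standard properties of unrestricted products in a differential graded algebra. The product does not change if the representatives $a_{i,i}$ are fixed in advance~\cite[Theorem~3]{Kraines}. A quasi-isomorphism of algebras maps the product of given classes onto the product of their images~\cite[Theorem~1.5]{May}.

For $n\leqslant3$, non-triviality implies unrestricted non-triviality. To see this, fix $a_{i,i}\in R_{J_i}(\K)$. Every product in \eqref{eq:system} and in $\omega$ has a factor $a_{i,i}$. So the components of the $a_{i,k}$ in $R_{J_i\cup\dots\cup J_k}(\K)$ form a multigraded defining system, whose associated cocycle is the component of $\omega$ in $R_{J_1\cup\dots\cup J_n}(\K)$. For $n=4$ the implication fails.

\begin{exmp}\label{ex:zero}
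Take $n=4$ and $0$-spheres $\K^i$ on $\{i,i'\}$, with $a_i=v_iu_{i'}$, $a_i'=u_iv_{i'}$ and $b_i=u_{i'}u_i$. Then $v_iv_{k'}=0$ for $i\leqslant k$, $(i,k)\neq(1,4)$. This is Limonchenko's complex, as in~\cite[Example~3.20]{GL}. The elements
\[
g=v_1u_{1'}u_{2'}u_{3'},\qquad h=u_2u_3u_4v_{4'}
\]
are cocycles of degree $5$, and $[\omega]=\pm[gh]$ by \eqref{eq:omega}. The products $ga_3$, $ga_{3,4}$, $a_2h$ and $a_{1,2}h$ vanish, because in each the two factors share a vertex. Hence replacing $a_{1,2}$ by $a_{1,2}+\varepsilon g$ and $a_{3,4}$ by $a_{3,4}+h$ gives an unrestricted defining system with associated cocycle $\omega+\varepsilon gh$. For a suitable $\varepsilon=\pm1$ this is a coboundary.
\end{exmp}

The cocycles $g$ and $h$ split $J_2$ and $J_3$ between them. Larger non-faces prevent this. The following proof uses the matrix form of a defining system~\cite{BT,May}. Its commutation relations are modelled on those of the homotopy Lie algebras attached to flag complexes, for which see~\cite{DS}.

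\begin{prop}\label{prop:unrestricted}
Let $\K$ be constructed from the data of Example~\ref{ex:nonface}, with $|J_i|\geqslant3$ for $1<i<n$. Then the unrestricted product of $\alpha_1,\dots,\alpha_n$ is non-trivial.
\end{prop}

\begin{proof}
The product is defined by Proposition~\ref{prop:defined}. Setting the variables outside $J_1\cup\dots\cup J_n$ to zero is a map of differential graded algebras, so we may assume that $J_i$ is the vertex set of $\K^i$.

Put $f_1=s_1$ and $f_n=s_n'$, and choose $f_i\in J_i\setminus\{s_i,s_i'\}$ for $1<i<n$. Call a set of vertices \emph{good} if it contains $f_i$ whenever it meets $J_i$. Every minimal non-face of $\K$ is good, since it has the form $J_i$ or $(J_i\setminus s_i')\cup(J_k\setminus s_k)$ with $i<k$. If $I$ meets $J_i$ and $f_i\notin I$, then $\K_I$ is therefore a cone with apex any vertex of $I\cap J_i$. So the subalgebra $G=\bigoplus_{I\text{ good}}R_I(\K)$ includes quasi-isomorphically in $R(\K)$, and we may work in $G$. Note that if a union of some of the $J_i$ is partitioned into two good sets, then no $J_i$ is split.

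Suppose that a defining system in $G$ has $\omega=da_{1,n}$ with $a_{1,n}\in G$. Let $M$ be the strictly upper triangular matrix, indexed by $0,\dots,n$, with $a_{i,k}$ in position $(i-1,k)$. Its entries have odd degree, so $dM=M^2$.

Define $y_i,y_i',z_i$ as in Construction~\ref{cons:x}, now for $i=1,n$ as well. The $z_i$ have even degree, so their position in a join is immaterial. Write $z_T$ for the join of the $z_i$ with $i\in T$. Let $Q=\kk[\beta_1,\dots,\beta_n]/(\beta_1^2,\dots,\beta_n^2)$, with the commuting derivations $D_i=\beta_i\,\partial/\partial\beta_i$. For a $p_i$-chain $e$ on $\K^i$, define a matrix over $Q$ by
\[
M_e=\sum_{i\in T\subset[n]}M(e*z_{T\setminus i})\,\beta_T.
\]

Let $i<k$, $e\in\{-y_i,y_i'\}$ and $e'\in\{-y_k,y_k'\}$. These chains have odd degree, with $\partial e=z_i$ and $\partial e'=z_k$. Exclude the pair $(e,e')=(-y_i,y_k')$ unless $(i,k)=(1,n)$. As in Lemma~\ref{lem:support}, the chain $e*e'*z_{T\setminus\{i,k\}}$ is then supported in $\K$ for every $T$ containing $i$ and $k$. Evaluate $dM=M^2$ on it, multiply by $\beta_T$ and sum over these $T$. In $M^2$ no $J_j$ is split between the two factors, and by parity each factor receives exactly one of $e,e'$. Thus
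\[
D_i(M_{e'})-D_k(M_e)=M_eM_{e'}-M_{e'}M_e,
\]
which says that the operators $D_i-M_e$ and $D_k-M_{e'}$ on $Q^{n+1}$ commute.

Put $\nabla_i=D_i+M_{y_i}$, $\nabla_i'=D_i-M_{y_i'}$ and $X_i=\nabla_i-\nabla_i'=M_{x_i}$. Since $\nabla_i'$ commutes with $X_k$ for $k>i$,
\[
[X_2,[X_3,\dots,[X_{n-1},X_n]\dots]]=[\nabla_2,[\nabla_3,\dots,[\nabla_{n-1},X_n]\dots]].
\]
Every operator on the right commutes with $X_1$. Hence $[X_1,[X_2,\dots,[X_{n-1},X_n]\dots]]=0$.

On the other hand, $X_i$ is strictly upper triangular. As $x_i*z_{T\setminus i}$ is a cycle, the $(j-1,j)$ entry of $X_i$ depends only on $\alpha_j$. It is $\beta_i$ for $j=i$ and zero otherwise. So only the term $X_1\cdots X_n$ contributes to the $(0,n)$ entry of the commutator. That entry is $\beta_1\cdots\beta_n\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:unrestricted}
Theorem~\ref{thm:main} also holds for unrestricted Massey products if $n\leqslant3$, or if each of $\K^2,\dots,\K^{n-1}$ has three pairwise adjacent vertices. In particular it holds if none of these complexes is flag.
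\end{theorem}

\begin{proof}
The case $n\leqslant3$ was treated at the start of this section. Otherwise, for $1<i<n$ let $J_i$ consist of three pairwise adjacent vertices of $\K^i$. If $J_i$ is a simplex, first star delete at it. Then $J_i$ is a minimal non-face, and Proposition~\ref{prop:unrestricted} applies.
\end{proof}

\end{document}
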